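\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Continuous state branching processes in a Brownian random environment:
A direct construction.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Palau and Pardo constructed continuous state branching processes in a
Brownian random environment as strong solutions of a stochastic differential
equation and determined their law given the environment. We give a short,
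self-contained proof of their theorem for an arbitrary branching mechanism,
including infinite mean and killing. An integrating factor turns the equation
with bounded jumps into an equation without drift. For the latter, one
application of It\^o's formula gives an inequality from which uniqueness, strong
existence and non-negativity all follow. Neither weak solutions nor any general
existence or uniqueness theorem for stochastic equations are used.

\bigskip

\noindent {\sc Key words and phrases}: Continuous state branching processes,
random environment, strong solution, Euler scheme, backward differential
equation, explosion.

\bigskip

\noindent MSC 2020 subject classifications: 60J80, 60H10, 60K37.
\end{abstract}

\section{Introduction}

A {\it continuous state branching process} (CB-process) describes a population
with size in $[0,\infty]$ whose parts evolve independently of one another. Its
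law is specified by a {\it branching mechanism}
\begin{equation}\label{psi}
\psi(\lambda)=-q-\alpha\lambda+\gamma^2\lambda^2
+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z\Ind{z<1}\big)\mu(\ud z),
\qquad \lambda\ge0,
\end{equation}
with $q,\gamma\ge 0$, $\alpha\in\R$ and $\int(1\wedge z^2)\mu(\ud z)<\infty$.
Such a process solves a stochastic differential equation (SDE) with a square
root diffusion coefficient and with jumps that occur at a rate proportional to
the population size; see Fu and Li \cite{FuLi}.

Following work of B\"oinghoff and Hutzenthaler \cite{BH} on branching diffusions
and of Bansaye et al.\ \cite{BPS} on catastrophes, Palau and Pardo \cite{PP}
added to this SDE a multiplicative Brownian noise, which models the environment.
Their main result \cite[Theorem 1]{PP} says that the new equation has a unique
non-negative strong solution, that this solution is Markov with an explicit
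generator, and that given the environment it is a branching process whose
Laplace exponent solves a backward differential equation.

The hard part is to solve the SDE, since its coefficients are not Lipschitz. The
authors in \cite{PP} truncate it and invoke Theorem 2.5 of Dawson and Li
\cite{DL}. The proof of that theorem, which in turn rests on \cite{FuLi}, has
several stages. Pathwise uniqueness is established first. A weak solution of an
equation without jumps is then made strong by the Yamada--Watanabe theorem, and
jumps of finite intensity are inserted. The resulting processes are shown to be
tight in the Skorokhod space, their limit points are identified as weak
solutions, and the Yamada--Watanabe theorem is applied again, now with jumps.
For L\'evy environments, He et al.\ \cite{HLX} invoke the same result of
\cite{DL}, under a finite mean assumption, while Palau and Pardo \cite{PP2} go
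through the same stages for a larger class of equations.

Our aim is to replace all these stages by one inequality, Lemma \ref{key} below.
We remove the drift and the environmental noise with an integrating factor {\it
before} solving the equation. The difference of two approximate solutions is
then a local martingale, and we apply It\^o's formula to it with the function
whose second derivative is $1/(|x|+\varepsilon)$. The triangle inequality
controls the Brownian term, the jumps and the approximation error at once, and
no Gronwall argument is needed. For two solutions the inequality gives
uniqueness, and for two Euler approximations it gives existence. Non-negativity
is a consequence of uniqueness. The branching and Markov properties are then
read off from one bounded martingale, so the merging of two sets of noises
carried out in \cite{PP} is not needed either. We assume only basic martingale
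theory, It\^o calculus as in \cite[Chapter II]{IW}, and the Picard--Lindel\"of
theorem.

Several ingredients come from earlier work. Our test function is a closed form
substitute for those of Yamada and Watanabe \cite{YW}, and the use of
monotonicity of the jump coefficient follows Fu and Li \cite{FuLi}. Euler
schemes were used to construct solutions of non-Lipschitz equations by Yamada
\cite{Ya}, by Deelstra and Delbaen \cite{DD} and, with square integrable jumps,
by Zhao \cite{Zh}, who refers to the arguments of \cite{FuLi} for uniqueness and
non-negativity. Logarithmic error bounds like the one in Lemma \ref{key} were
obtained by Gy\"ongy and R\'asonyi \cite{GR} for diffusions and by Li and
Taguchi \cite{LT} for L\'evy driven equations. The integrating factor and the
exponential martingale are used in \cite{BPS, PP, HLX} to compute the law of a
solution already known to exist, and the derivation of the Markov property from
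that law is as in \cite{HLX}. Our contribution is the short proof of Lemma
\ref{key} and the reduction of the whole construction to it.

Section 2 contains the theorem and its proof. Section 3 deals with the value
$\lambda=0$ of the Laplace variable, which corresponds to explosion and at which
the statement in \cite{PP} needs a small correction.

\section{CB-processes in a Brownian random environment}

Fix $\psi$ as in \eqref{psi} and $\sigma\in\R$, and put
$\Lambda=\mu+q\delta_\infty$. Let $B$ and $B^{(e)}$ be standard Brownian
motions, and let $N$ be a Poisson random measure on
$(0,\infty)\times(0,\infty]\times(0,\infty)$ with intensity
$\ud s\,\Lambda(\ud z)\,\ud u$ and compensated version $\widetilde N$. The three
noises are independent and adapted to a filtration $(\F_t)$ that satisfies the
usual conditions, and their increments after time $t$ are jointly independent of
$\F_t$. Given an $\F_0$-measurable $Z_0\in[0,\infty]$, the equation of \cite{PP}
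is
\begin{equation}\label{sde}
\begin{split}
Z_t={}&Z_0+\alpha\int_0^tZ_s\,\ud s+\int_0^t\sqrt{2\gamma^2Z_s}\,\ud B_s
+\sigma\int_0^tZ_s\,\ud B^{(e)}_s\\
&+\int_0^t\int_{(0,1)}\int_0^{Z_{s-}}z\,\widetilde N(\ud s,\ud z,\ud u)
+\int_0^t\int_{[1,\infty]}\int_0^{Z_{s-}}z\,N(\ud s,\ud z,\ud u).
\end{split}
\end{equation}
As in \cite{PP}, the process stays at $\infty$ after explosion. Precisely, write
$\tau_n(Z)=\inf\{t\ge0:Z_t\ge n\}$. A {\it solution} is an adapted,
right-continuous, $[0,\infty]$-valued process $Z$ that has left limits and
satisfies \eqref{sde} on $[0,\tau_n(Z)]$ for every $n\ge1$, and that equals
$\infty$ from time $\lim_n\tau_n(Z)$ on. It is {\it strong} if it is adapted to
the augmented filtration generated by $Z_0$ and the noises. We write $\e_x$ when
$Z_0=x$, and we encode the environment by
\[
K_t=\sigma B^{(e)}_t-\frac{\sigma^2}{2}t,\qquad t\ge0 .
\]
Finally, $C^2_b(\bar\R_+)$ denotes the bounded functions on $\R_+=[0,\infty)$
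with two bounded continuous derivatives, extended by $f(\infty)=0$.

\begin{theorem}[Palau and Pardo \cite{PP}]\label{main}
Equation \eqref{sde} has a pathwise unique solution $Z$. It is strong and
c\`adl\`ag in $[0,\infty]$, and the following hold.
\begin{itemize}
\item[i)] For $t,\lambda>0$ and $\delta\in C(\R_+)$, the equation
\begin{equation}\label{ode}
\frac{\partial}{\partial s}v_t(s,\lambda,\delta)
=e^{\delta_s}\psi\big(v_t(s,\lambda,\delta)e^{-\delta_s}\big),
\qquad v_t(t,\lambda,\delta)=\lambda,
\end{equation}
has a unique non-negative solution on $[0,t]$, and for $x\ge0$,
\begin{equation}\label{laplace}
\e_x\Big[\exp\big\{-\lambda Z_te^{-K_t}\big\}\,\Big|\,K\Big]
=\exp\big\{-xv_t(0,\lambda,K)\big\}\qquad\text{a.s.}
\end{equation}
\item[ii)] Given $K$, the process $Z$ has the branching property.
\item[iii)] $Z$ is a strong Markov process, and its generator acts on
$f\in C^2_b(\bar\R_+)$ by
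\[
\begin{split}
\mathcal Lf(x)={}&\alpha xf'(x)+\Big(\frac{\sigma^2}{2}x^2+\gamma^2x\Big)f''(x)\\
&+x\int_{(0,\infty]}\big(f(x+z)-f(x)-zf'(x)\Ind{z<1}\big)\Lambda(\ud z).
\end{split}
\]
That is, $t^{-1}(\e_x[f(Z_t)]-f(x))\to\mathcal Lf(x)$ as $t\downarrow0$, for
every $x\in\R_+$.
\end{itemize}
\end{theorem}

\begin{rem}
As in the examples of \cite{PP}, the linear term of $\psi$ carries the whole
drift $\alpha$ of \eqref{sde}. The statement in \cite{PP} also includes
$\lambda=0$, where uniqueness for \eqref{ode} can fail. Proposition \ref{zero}
proves \eqref{laplace} for this value, and proves uniqueness whenever it is
true.
\end{rem}

\subsection{An equation without drift}

Fix $n\ge1$ and a predictable process $h$ with $0\le h\le R$, where $R$ is a
constant. For a real-valued c\`adl\`ag adapted process $U$, define the local
martingale
\[
I_t(U)=\int_0^t\sqrt{2\gamma^2h_sU_{s-}^+}\,\ud B_s
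+\int_0^t\int_{(0,\infty]}\int_0^\infty(z\wedge n)\,h_s\Ind{uh_s\le U_{s-}}\,
\widetilde N(\ud s,\ud z,\ud u).
\]
Both integrands vanish when $U_{s-}\le0$ or $h_s=0$. Given two such processes
$U$ and $V$, put
\[
\Delta=U-V,\qquad D=I(U)-I(V),
\]
and let $a_s$ and $j_s=j_s(z,u)$ be the integrands of $D$ with respect to $B$
and $\widetilde N$. With
$C=R\big(\gamma^2+\frac12\int(z\wedge n)^2\Lambda(\ud z)\big)<\infty$, we have
\begin{equation}\label{two}
j_s\,\Delta_{s-}\ge0\qquad\text{and}\qquad
a_s^2+\iint j_s^2\,\Lambda(\ud z)\,\ud u\le 2C|\Delta_{s-}|.
\end{equation}
Indeed, the indicator is non-decreasing in $U_{s-}$; when $h_s>0$ the two
indicators differ on a set of $u$ of length at most $|\Delta_{s-}|/h_s$; and
$(\sqrt x-\sqrt y)^2\le|x-y|$. By It\^o's isometry, it follows that
\begin{equation}\label{iso}
\e\big[(D_t-D_r)^2\big]\le 2C\int_r^t\e|\Delta_s|\,\ud s,\qquad r\le t.
\end{equation}
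The next lemma says that $D$ can be close to $\Delta$ only if it is close to
zero.

\begin{lemma}\label{key}
Let $t\ge0$ and $\varepsilon\in(0,1)$. If
$\,\e\int_0^t|\Delta_s-D_s|\,\ud s\le\varepsilon$, then
\[
\e|D_t|\le\frac{C(t+1)+1}{\log(1/\varepsilon)}.
\]
\end{lemma}

\begin{proof}
The function $\varphi(x)=(|x|+\varepsilon)\log(1+|x|/\varepsilon)-|x|$ is
non-negative and $C^2$, with $\varphi(0)=0$ and
$\varphi''(x)=1/(|x|+\varepsilon)$. By the formulas of It\^o and Taylor,
$\varphi(D_t)-\int_0^tA_s\,\ud s$ is a local martingale, where
\[
A_s=\frac{a_s^2}{2}\,\varphi''(D_{s-})
+\iint j_s^2\int_0^1(1-\theta)\,\varphi''(D_{s-}+\theta j_s)\,\ud\theta\,
\Lambda(\ud z)\,\ud u .
\]
Dropping the index $s-$, we note that $y\Delta\ge0$ implies
$|\Delta|\le|\Delta+y|\le|D+y|+|\Delta-D|$, and therefore
\[
|\Delta|\,\varphi''(D+y)\le1+|\Delta-D|/\varepsilon .
\]
We use this with $y=0$ and $y=\theta j_s$. Together with \eqref{two}, it gives
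$A_s\le C(1+|\Delta_{s-}-D_{s-}|/\varepsilon)$. Localization and Fatou's lemma
now yield $\e[\varphi(D_t)]\le C(t+1)$. The claim follows because
\[
\varphi(x)\ge|x|\log(1/\varepsilon)+|x|\log|x|-|x|\ge|x|\log(1/\varepsilon)-1.
\qedhere
\]
\end{proof}

\begin{lemma}\label{solve}
Let $\xi\ge0$ be bounded and $\F_0$-measurable. The equation $X=\xi+I(X)$ has a
unique c\`adl\`ag adapted solution. This solution is non-negative and adapted to
the augmented filtration generated by $\xi,h,B$ and $N$.
\end{lemma}

\begin{proof}
{\it Uniqueness.} If $U$ and $V$ are solutions, then $\Delta=D$. Hence Lemma
\ref{key} applies for every $\varepsilon$, and $\Delta=0$.

{\it Existence.} For $k\ge1$, define the Euler approximation
\[
X^k=\xi+I(U^k),\qquad U^k_t=X^k_{\lfloor kt\rfloor/k},
\]
successively on the intervals $(i/k,(i+1)/k]$. By \eqref{iso} with $V=0$ and
induction on $i$, it is a square integrable martingale. Fix $T>0$. For $s\le T$
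we have $\e|U^k_s|\le\|X^k_T\|_2$, so \eqref{iso} gives
$\|X^k_T\|_2^2\le\|\xi\|_2^2+2CT\|X_T^k\|_2$. Thus
$\|X^k_T\|_2\le M:=\|\xi\|_2+2CT$ and, by \eqref{iso} again,
\begin{equation}\label{step}
\e|U^k_s-X^k_s|\le\sqrt{2CM/k},\qquad s\le T.
\end{equation}
Take $U=U^k$ and $V=U^l$, so that $D=X^k-X^l$. By \eqref{step}, for any
$\varepsilon$ the hypothesis of Lemma \ref{key} holds for all $t\le T$ once $k$
and $l$ are large. Hence $\sup_{t\le T}\e|X^k_t-X^l_t|\to0$ as $k,l\to\infty$.
Doob's inequality, \eqref{iso} and \eqref{step} then give
\[
\e\Big[\sup_{t\le T}|X^k_t-X^l_t|^2\Big]
\le8C\int_0^T\e|U^k_s-U^l_s|\,\ud s\longrightarrow0 .
\]
So $X^k$ converges in this norm, for every $T$, to a c\`adl\`ag process $X$,
which inherits the stated adaptedness. By \eqref{step},
$\int_0^T\e|U_s^k-X_s|\,\ud s\to0$. Thus $I_t(U^k)\to I_t(X)$ in $L^2$ by
\eqref{iso}, and $X=\xi+I(X)$.

{\it Non-negativity.} Let $\rho=\inf\{t\ge0:X_t\le0\}$. As $X$ has no negative
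jumps, $X_\rho=0$ on $\{\rho<\infty\}$. The integrands vanish at $0$, so
$X_{\cdot\wedge\rho}$ is a non-negative solution. By uniqueness it equals $X$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\bf Bounded jumps.} Let $(E_n)$ be equation \eqref{sde} with $Z_0$
replaced by $\xi=Z_0\wedge n$ and the integrand $z$ replaced by $z\wedge n$.
After compensating the large jumps, it reads
\[
Y_t=\xi+\int_0^tY_s\big(b\,\ud s+\sigma\,\ud B^{(e)}_s\big)
+\int_0^t\sqrt{2\gamma^2Y_s}\,\ud B_s
+\int_0^t\int_{(0,\infty]}\int_0^{Y_{s-}}(z\wedge n)\,
\widetilde N(\ud s,\ud z,\ud u),
\]
with $b=\alpha+\int_{[1,\infty]}(z\wedge n)\Lambda(\ud z)$. The process
$h_t=e^{-K_t-bt}$ satisfies $\ud(1/h_t)=(b\,\ud t+\sigma\,\ud B^{(e)}_t)/h_t$,
and $1/h$ has zero covariation with integrals against $B$ and $\widetilde N$.
Integration by parts therefore shows that, up to any stopping time $\tau$, a
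non-negative $Y$ solves $(E_n)$ if and only if $X=hY$ solves $X=\xi+I(X)$.

For $R>1$, let $\rho_R=\inf\{t\ge0:h_t\ge R\}$. Lemma \ref{solve}, applied with
$h\mathbf 1_{[0,\tau\wedge\rho_R]}$ in place of $h$, gives exactly one solution
on $[0,\tau\wedge\rho_R]$. These solutions are consistent by uniqueness, and
$\rho_R\uparrow\infty$. Hence $(E_n)$ has a finite non-negative strong solution
$Z^{(n)}$ on $\R_+$, and any non-negative solution on $[0,\tau]$ agrees there
with $Z^{(n)}$.

\medskip
\noindent{\bf Existence and uniqueness.} Put $\tau_n=\tau_n(Z^{(n)})$. In this
step we regard the initial value as a jump from $0$ at time $0$. Suppose that
$Y\ge0$ satisfies \eqref{sde}, or $(E_m)$ with $m\ge n$, on $[0,\tau_n(Y)]$. It
has no jump of size at least $n$ before $\tau_n(Y)$. If we cap its jump at
$\tau_n(Y)$ at size $n$, we thus obtain a solution of $(E_n)$ on
$[0,\tau_n(Y)]$, which enters $[n,\infty)$ at the same time $\tau_n(Y)$.
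Therefore
\begin{equation}\label{agree}
\tau_n(Y)=\tau_n\qquad\text{and}\qquad Y=Z^{(n)}\ \text{ on }[0,\tau_n).
\end{equation}
Taking $Y=Z^{(m)}$, we see that $\tau_n$ increases to a limit $\zeta$, and that
we may define
\[
Z_t=Z^{(n)}_t\quad\text{for }t<\tau_n,\qquad Z_t=\infty\quad\text{for }t\ge\zeta .
\]
By \eqref{agree}, every solution of \eqref{sde} equals $Z$. Conversely, $Z$ is
right-continuous, is adapted to the filtration of $Z_0$ and the noises, and
satisfies \eqref{sde} on $[0,\tau_n)$. If $\tau_n<\infty$, let $z\in[0,\infty]$
be the jump that \eqref{sde} prescribes at $\tau_n$, so that
$Z^{(m)}_{\tau_n}=Z_{\tau_n-}+z\wedge m$ for $m\ge n$. If $z<\infty$, then
$\tau_m>\tau_n$ for large $m$. If $z=\infty$, then $\zeta=\tau_n$. In both cases
$Z_{\tau_n}=Z_{\tau_n-}+z\ge n$. Hence $\tau_n(Z)=\tau_n$ and $Z$ is a strong
solution.

\medskip
\noindent{\bf The backward equation.} Since $\psi$ is convex and $\psi(0)\le0$,
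the function $\Phi(\theta)=\psi(\theta)/\theta$ is non-decreasing on
$(0,\infty)$, where it is also $C^1$. In terms of $\ell=\log v$, equation
\eqref{ode} is $\ell'(s)=\Phi(e^{\ell(s)-\delta_s})$. Thus
$\ell'(s)\ge\Phi(e^{-\delta_s})$ when $\ell(s)\ge0$, and
$\ell'(s)\le\Phi(e^{-\delta_s})$ when $\ell(s)\le0$. As long as the solution
exists, we deduce
\[
|\ell(s)|\le|\log\lambda|+\int_s^t\big|\Phi(e^{-\delta_r})\big|\,\ud r .
\]
So $v$ can approach neither $0$ nor $\infty$. By the Picard--Lindel\"of theorem,
\eqref{ode} has a unique solution on all of $[0,t]$. It is positive, increasing
in $\lambda$ and continuous in $(\lambda,\delta)$.

\medskip
\noindent{\bf The law given the environment.} Let $(\G_s)$ be the usual
augmentation of $(\F_s\vee\sigma(K))$. By independence, $B$ and $N$ are still a
Brownian motion and a Poisson random measure for $(\G_s)$. Integrals of
$(\F_s)$-predictable integrands against them are the same in both filtrations,
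being limits of the same elementary integrals. Integration by parts in $(\F_s)$
gives, on $[0,\tau_n]$,
\[
\ud\big(Z_se^{-K_s}\big)=e^{-K_s}\big(\ud Z_s-\sigma Z_s\,\ud B^{(e)}_s\big).
\]
By \eqref{sde}, the right-hand side involves only integrals against $\ud s$, $B$
and $N$, so we may use it in $(\G_s)$.

Fix $t>0$, and allow $\lambda\in(0,\infty)$ to be any $\sigma(K)$-measurable
random variable. For $s\le t$, put
\[
v(s)=v_t(s,\lambda,K),\qquad H_s=\exp\big\{-v(s)Z_se^{-K_s}\big\},
\]
with $e^{-\infty}=0$. The function $v$ is $C^1$ and $\G_0$-measurable. On
$[0,t\wedge\tau_n]$ there are finitely many jumps with size in $[1,\infty]$. We
apply It\^o's formula between them and compensate the sum of their
contributions; the atom of $\Lambda$ at $\infty$ produces the term $-q$ of
$\psi$. We find that $H_{s\wedge\tau_n}$ is a $(\G_s)$-local martingale plus
\[
\int_0^{s\wedge\tau_n}H_rZ_r
\Big(\psi\big(v(r)e^{-K_r}\big)-v'(r)e^{-K_r}\Big)\ud r,
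\]
and this integral vanishes by \eqref{ode}. So $H_{\cdot\wedge\tau_n}$ is a
bounded martingale. Moreover $H_{s\wedge\tau_n}\to H_s$ as $n\to\infty$. This is
clear if $s<\zeta$. If $s\ge\zeta$, it holds because $Z_{\tau_n}\ge n$ and
$ve^{-K}$ has a positive minimum on $[0,t]$. Hence $H$ is a martingale, that is,
\begin{equation}\label{mart}
\e\Big[\exp\big\{-\lambda Z_te^{-K_t}\big\}\,\Big|\,\G_s\Big]
=\exp\big\{-Z_se^{-K_s}v_t(s,\lambda,K)\big\},\qquad s\le t .
\end{equation}
The case $s=0$ gives \eqref{laplace}. Being a right-continuous martingale, $H$
has left limits. So $Z$ has left limits in $[0,\infty]$, including at $\zeta$.

\medskip
\noindent{\bf The branching and Markov properties.} Replacing $\lambda$ by
$\lambda e^{K_t}$ in \eqref{mart}, we get
\begin{equation}\label{transition}
\e\big[e^{-\lambda Z_t}\,\big|\,\G_s\big]=e^{-Z_sw_{s,t}(\lambda)},
\qquad w_{s,t}(\lambda)=e^{-K_s}v_t(s,\lambda e^{K_t},K)\in(0,\infty).
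\end{equation}
Let $t_1<\dots<t_k$ and $\lambda_1,\dots,\lambda_k>0$. Since $\lambda$ may
depend on $K$ in \eqref{transition}, successive conditioning gives
$\e_x[\exp\{-\sum_i\lambda_iZ_{t_i}\}\,|\,K]=e^{-xW}$, where $W$ is a function
of $K$ that does not depend on $x$. Given $K$, the law of $Z$ started from $x+y$
is therefore the convolution of its laws started from $x$ and from $y$. This is
(ii).

Now let $\lambda$ be deterministic and put $K'=K_{s+\cdot}-K_s$. The function
$r\mapsto e^{-K_s}v_t(s+r,\lambda e^{K_t},K)$ solves \eqref{ode} on $[0,t-s]$
with $\delta=K'$ and terminal value $\lambda e^{K'_{t-s}}$. Thus
$w_{s,t}(\lambda)=v_{t-s}(0,\lambda e^{K'_{t-s}},K')$ is independent of $\F_s$
and distributed as $w_{0,t-s}(\lambda)$. From \eqref{transition} we obtain
\[
\e\big[e^{-\lambda Z_t}\,\big|\,\F_s\big]=F(Z_s),\qquad\text{where}\quad
F(x)=\e\big[e^{-xw_{0,t-s}(\lambda)}\big]=\e_x\big[e^{-\lambda Z_{t-s}}\big].
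\]
The function $F$ is continuous on $[0,\infty]$. By the Stone--Weierstrass
theorem, the constants and the functions $x\mapsto e^{-\lambda x}$, $\lambda>0$,
span a dense subspace of $C([0,\infty])$. So $Z$ is a c\`adl\`ag Feller process
on $[0,\infty]$, and in particular it is strong Markov.

\medskip
\noindent{\bf The generator.} Let $f\in C^2_b(\bar\R_+)$. The function
$\mathcal Lf$ is continuous on $\R_+$, and by It\^o's formula
$f(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\mathcal Lf(Z_s)\,\ud s$ is a local
martingale, bounded on bounded time intervals. For $n>x+2$, bounded convergence
gives
\begin{equation}\label{stopped}
\e_x\big[f(Z_{t\wedge\tau_n})\big]=f(x)+t\mathcal Lf(x)+o(t),\qquad t\downarrow0 .
\end{equation}
To remove the stopping, choose $g\in C^2_b(\bar\R_+)$ with $0\le g\le1$, $g=0$
on $[0,n-1]$ and $g=1$ on $[n,\infty)$. Since $\infty$ is absorbing,
$|f(Z_t)-f(Z_{t\wedge\tau_n})|\le2\|f\|_\infty\,g(Z_{t\wedge\tau_n})$. Applying
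\eqref{stopped} to $f$ and to $g$, we get
\[
\limsup_{t\downarrow0}\Big|\frac{\e_x[f(Z_t)]-f(x)}{t}-\mathcal Lf(x)\Big|
\le2\|f\|_\infty\,\mathcal Lg(x)
\le2\|f\|_\infty\,x\,\mu\big([n-1-x,\infty)\big).
\]
Letting $n\to\infty$ proves (iii) and ends the proof of the theorem.\qed

\section{Explosion and the value $\lambda=0$}

At $\lambda=0$ the backward equation may have several solutions. For instance,
if $\psi(\theta)=-\sqrt\theta$ and $\delta=0$, then both $0$ and $(t-s)^2/4$
solve it. The solution that describes $Z$ is
\[
v_t(s,0,\delta):=\lim_{\lambda\downarrow0}v_t(s,\lambda,\delta).
\]
The limit is monotone, and it solves \eqref{ode} by dominated convergence in the
integral form of the equation. Whether it is the only solution is decided by the
condition of Grey \cite{Gr},
\begin{equation}\label{grey}
\int_{0+}\frac{\ud\theta}{|\psi(\theta)|}=\infty .
\end{equation}

\begin{proposition}\label{zero}
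Let $t>0$ and $\delta\in C(\R_+)$. Identity \eqref{laplace} holds at $\lambda=0$
in the form
\[
\p_x(Z_t<\infty\,|\,K)=\exp\{-xv_t(0,0,K)\}\quad\text{a.s.},\qquad x\in\R_+ .
\]
If $q>0$ or if \eqref{grey} holds, then $v_t(\cdot,0,\delta)$ is the only
non-negative solution of \eqref{ode} with $\lambda=0$. In the remaining case
$v_t(0,0,\delta)>0$, and the zero function is a second solution.
\end{proposition}

\begin{proof}
The identity follows by letting $\lambda\downarrow0$ in \eqref{laplace}.

Suppose that $q>0$. A non-negative solution $v$ with $v(t)=0$ has derivative
$-qe^{\delta_s}<0$ at each of its zeros $s$. So it is positive on $[0,t)$, and
$v(s)\sim qe^{\delta_t}(t-s)$ as $s\uparrow t$. For two such solutions $v$ and
$\bar v$, the function $(\log v-\log\bar v)^2$ thus tends to $0$ at $t$. It is
non-decreasing because $\Phi$ is, and hence $v=\bar v$.

Suppose now that $q=0$, so that the zero function is a solution. If $\psi\ge0$,
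all solutions are non-decreasing and there is no other one; in this case
\eqref{grey} holds since $\psi(\theta)\le\theta\psi(1)$ on $[0,1]$. Otherwise,
$\psi<0$ on some interval $(0,\eta)$. Choose constants with
$0<c_1\le e^{-\delta}\le c_2$ on $[0,t]$. Wherever a solution $v$ is positive,
the monotonicity of $\Phi$ gives
\begin{equation}\label{sandwich}
(c_1v)'\ge\psi(c_1v)\qquad\text{and}\qquad(c_2v)'\le\psi(c_2v).
\end{equation}
If $v(t)=0$ and $v\not\equiv0$, there are $r<r'\le t$ with $v(r')=0$ and
$0<c_1v<\eta$ on $[r,r')$. The first inequality in \eqref{sandwich} gives
$\int_0^{c_1v(r)}\ud\theta/|\psi(\theta)|\le r'-r$, so \eqref{grey} fails.

Conversely, assume that \eqref{grey} fails, and let
$v=v_t(\cdot,\lambda,\delta)$ with $\lambda>0$. If $c_2v(0)<\eta$, the second
inequality in \eqref{sandwich} shows that $c_2v$ decreases on $[0,t]$ and that
$\int_0^{c_2v(0)}\ud\theta/|\psi(\theta)|\ge t$. So $v(0)$ is bounded away from
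$0$ uniformly in $\lambda$, and $v_t(0,0,\delta)>0$.
\end{proof}

\begin{rem}
It follows that the process started from $x\in(0,\infty)$ is a.s.\ finite at all
times if and only if \eqref{grey} holds. This criterion is due to Grey \cite{Gr}
for $\sigma=0$. Cardona-Tob\'on and Pardo \cite{CP} proved it for L\'evy
environments when $-\psi$ is the Laplace exponent of a subordinator.
\end{rem}

\end{document}
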